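\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{deff}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ro}{\R^{2,\circ}_+}
\newcommand{\Rs}{\R^{2,*}_+}
\newcommand{\1}{\boldsymbol{1}}

\begin{document}
\title{A Short Proof of Coexistence and Exclusion for Stochastic Competitive Lotka-Volterra Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nguyen and Yin showed that the signs of two thresholds decide whether two competing species under quadratic white noise coexist or exclude one another. This work gives a short proof of their full classification. The proof rests on one differential inequality for functions of the form $y^{\pm\theta}w(x+y)$, where $w$ is found by integration along an axis. Ergodicity, almost sure exclusion, and the exact extinction rates all follow from this inequality.
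\end{abstract}

\section{Introduction}\label{sec:int}
Two species that live on the same resources slow each other's growth. They may persist together, or one may drive the other out. The classical description of this situation is the Lotka-Volterra system
\begin{equation}\label{e1.1}
\begin{cases}
dx(t)=x(t)\big(a_1-b_1x(t)-c_1y(t)\big)dt,\\
dy(t)=y(t)\big(a_2-b_2y(t)-c_2x(t)\big)dt,
\end{cases}
\end{equation}
with positive coefficients. Its outcome depends on $a_2-c_2a_1/b_1$ and $a_1-c_1a_2/b_2$, the rates at which each species grows when it is rare and its rival is at equilibrium; see \cite{HS}. If both rates are positive, the species coexist. If the signs are opposite, the species with the negative rate disappears. If both are negative, the winner depends on the initial state.

Environmental fluctuations are often modeled by perturbing the coefficients of \eqref{e1.1} with white noise. Noise in the interaction coefficients was studied in \cite{MMR}, and noise in the growth rates in \cite{EHS}. Nguyen and Yin \cite{NY} considered
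\begin{equation}\label{e1.2}
\begin{cases}
dX=X(a_1-b_1X-c_1Y)dt+\alpha_1X^2dB_1+\beta_1XYdB_2,\\
dY=Y(a_2-b_2Y-c_2X)dt+\alpha_2Y^2dB_3+\beta_2XYdB_2,
\end{cases}
\end{equation}
and proved that the same trichotomy holds, with two thresholds $\lambda_1,\lambda_2$ in place of the deterministic rates. Their proof couples $X$ with a solution on the $x$-axis. For coexistence, the two are compared on long finite intervals. For exclusion, their reciprocals are kept close for all time, and a further study of time averages gives the extinction rate.

General theories have been developed since then. Hening and Nguyen \cite{HN} and Bena\"im \cite{B} replace the coupling by averages over long time windows and by limits of occupation measures. F\"oldes and Stacy \cite{FS} gave a general extinction criterion, and Nguyen and Nguyen \cite{NN} gave a streamlined one. Bena\"im, Hahn, and Tough \cite{BHT} showed how to pass from almost sure extinction to convergence in distribution. These works reach far beyond \eqref{e1.2}. Recovering the classification from them, however, takes a persistence theorem, an extinction theorem, an identification of the rate, and a convergence criterion, each with its own proof.

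The aim of this paper is to prove the whole classification from one calculus lemma, Proposition \ref{prop3.1}. It provides functions $y^{\pm\theta}w(x+y)$ that satisfy a \emph{pointwise} drift inequality near the entire $x$-axis, with a constant as close to $\pm\theta\lambda_1$ as we wish. The negative power gives coexistence, the positive power gives exclusion, and the two together give the exact rate. No coupling, time window, or occupation measure is needed. The only outside results are classical facts on martingales and nondegenerate diffusions.

Several ingredients have earlier sources. Correcting a power of the distance to an invariant set by a function that solves an equation on that set is a known device; see Baxendale \cite{Bax} and, closest to our use, Coti Zelati and Hairer \cite{CZH}, who solve a Poisson equation for the stochastic Lorenz system. See also \cite{BRY} for a related classification of diffusions on a square. Adding a multiple of a confining function to control the behavior at infinity is done in \cite{B,HN,NN}, and our confining function $V$ is the one in \cite{NY}. Proposition \ref{prop4.2} is a version, for this model, of the principle in \cite{BHT}, and we prove it directly. What we add is the observation that the corrector can be a function of $x+y$ that is constant near $0$ and near $\infty$. It is then given by an explicit integral and needs no growth estimates, and one inequality serves in every regime.

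The paper is organized in four further sections. Section \ref{sec:mai} states the theorems and the classical facts we use. Section \ref{sec:coe} constructs the Lyapunov functions and proves coexistence. Section \ref{sec:com} proves exclusion, and Section \ref{sec:dis} comments on the scope of the method.

\section{Main Results}\label{sec:mai}
Throughout, $B_1,B_2,B_3$ are independent Brownian motions on a filtered probability space $(\Omega,\F,\{\F_t\},\PP)$ satisfying the usual conditions. As in \cite{NY}, we assume $a_i,b_i,c_i>0$, $\alpha_i\ne0$, and $\beta_i\in\R$ for $i=1,2$. Put $\Ro=(0,\infty)^2$ and $\Rs=[0,\infty)^2\setminus\{(0,0)\}$. The solution of \eqref{e1.2} starting at $z=(x,y)$ is $Z_z(t)=(X_z(t),Y_z(t))$, and $P(t,z,\cdot)$ is its law. Lemma \ref{lm3.2} shows that it exists for all time. The letters $c,C$ without subscripts denote positive constants, independent of $z$ and $t$, that may change from line to line.

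Besides the maximal inequality for positive supermartingales, L\'evy's zero-one law, and Birkhoff's ergodic theorem, we use the following standard results.

\begin{prop}\label{prop2.1}\leavevmode
\begin{itemize}
\item[{\rm(i)}] A stochastic differential equation with locally Lipschitz coefficients has a unique solution up to its explosion time. On an invariant set from which no solution explodes, the solutions form a Markov process, and $z\mapsto\E g(Z_z(t))$ is continuous for each bounded continuous $g$.
\item[{\rm(ii)}] Suppose that a diffusion never leaves $D=(0,\infty)^d$, has smooth coefficients, and has a positive definite diffusion matrix at each point of $D$. Then for $t>0$ its transition probability has a positive density, jointly continuous in the two space variables.
\item[{\rm(iii)}] Suppose in addition that its generator $\LL$ satisfies $\LL U\le C-cU$ for a $C^2$ function $U\geq1$ whose sublevel sets are compact in $D$. Then it has a unique invariant probability measure $\mu$, and for some $C',\gamma>0$,
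$$\|P(t,z,\cdot)-\mu\|_{TV}\le C'U(z)e^{-\gamma t}\quad\forall z\in D,\ t\geq0.$$
\end{itemize}
\end{prop}

For (i), see \cite[Chapter V]{P}, in particular Theorem 38. Part (ii) combines the smoothness of the density \cite{IK} with the strong maximum principle \cite[Chapter 2]{F}. Part (iii) is \cite[Theorem 6.1]{MT}, whose petite set hypothesis holds by (ii).

On the positive $x$-axis, \eqref{e1.2} reduces to
$d\varphi=\varphi(a_1-b_1\varphi)dt+\alpha_1\varphi^2dB_1$,
and similarly on the $y$-axis. The invariant probability measures $\pi_1^*,\pi_2^*$ of these scalar diffusions are their normalized speed measures, with densities
$$f_i^*(u)=\frac{c_i^*}{u^4}\exp\left(\frac{2b_i}{\alpha_i^2u}-\frac{a_i}{\alpha_i^2u^2}\right),\quad u>0,\ i=1,2.$$
Both have finite second moments. The thresholds are
\begin{equation}\label{e2.1}
\begin{aligned}
\lambda_1&=\int_0^\infty\Big(a_2-c_2u-\frac{\beta_2^2}2u^2\Big)f_1^*(u)du,\\
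\lambda_2&=\int_0^\infty\Big(a_1-c_1u-\frac{\beta_1^2}2u^2\Big)f_2^*(u)du.
\end{aligned}
\end{equation}
To see their meaning, note that the drift of $\ln Y$ is
\begin{equation}\label{e2.2}
r(x,y)=a_2-b_2y-c_2x-\tfrac12\big(\alpha_2^2y^2+\beta_2^2x^2\big),
\end{equation}
so $\lambda_1$ is the $\pi_1^*$-average of this drift on the $x$-axis. Our plan is to add to $\pm\ln y$ a function of $x+y$ that turns this average into a pointwise bound.

\begin{deff}{\rm
Following \cite{NY}, we say that the species \emph{coexist} if for each $\eps>0$ there is an $M>1$ with
$\liminf_{t\to\infty}P(t,z_0,[M^{-1},M]^2)\geq1-\eps$ for all $z_0\in\Ro$.
\emph{Competitive exclusion} means that, almost surely, $X(t)\to0$ or $Y(t)\to0$.
}\end{deff}

The next three statements are Theorems 2.1--2.3 of \cite{NY}, with an exponential rate added in the first. We write $\delta^*$ for the unit mass at $0$.

\begin{thm}\label{thm2.1}
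Let $\lambda_1>0$ and $\lambda_2>0$. Then the species coexist, and $Z$ has exactly one invariant probability measure $\mu^*$ on $\Ro$. This measure has a positive density, and for every $z_0\in\Ro$:
\begin{itemize}
\item[{\rm(i)}] $P(t,z_0,\cdot)\to\mu^*$ in total variation, exponentially fast;
\item[{\rm(ii)}] $\displaystyle\frac1t\int_1^tF(Z_{z_0}(u))du\to\int F\,d\mu^*$ almost surely, for every $\mu^*$-integrable $F$.
\end{itemize}
\end{thm}

In \cite{NY} the integral in (ii) starts at $0$, which presupposes that the integral over $[0,1]$ exists. Whenever it does, for instance when $F$ is locally bounded, the two formulations are the same.

\begin{thm}\label{thm2.2}
Let $z_0\in\Ro$. If $\lambda_1<0<\lambda_2$, then $t^{-1}\ln Y_{z_0}(t)\to\lambda_1$ almost surely, and the law of $X_{z_0}(t)$ tends weakly to $\pi_1^*$. If $\lambda_2<0<\lambda_1$, then $t^{-1}\ln X_{z_0}(t)\to\lambda_2$ almost surely, and the law of $Y_{z_0}(t)$ tends weakly to $\pi_2^*$.
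\end{thm}

\begin{thm}\label{thm2.3}
Let $\lambda_1<0$, $\lambda_2<0$, and $z_0\in\Ro$. Then the probabilities
$$p_{z_0}=\PP\Big\{\lim_{t\to\infty}\frac{\ln X_{z_0}(t)}t=\lambda_2\Big\},\qquad
q_{z_0}=\PP\Big\{\lim_{t\to\infty}\frac{\ln Y_{z_0}(t)}t=\lambda_1\Big\}$$
are positive and add up to $1$. The law of $Z_{z_0}(t)$ tends weakly to
$p_{z_0}(\delta^*\times\pi_2^*)+q_{z_0}(\pi_1^*\times\delta^*)$.
\end{thm}

The model is symmetric in the two species. We therefore prove the auxiliary results for $Y$ and $\lambda_1$, and use them for $X$ and $\lambda_2$ as well.

\section{Coexistence}\label{sec:coe}
In this section we construct the Lyapunov functions and deduce Theorem \ref{thm2.1}. Let $\LL$ be the generator of \eqref{e1.2}. For a $C^2$ function $H$, put
$$\Gamma(H)=(\alpha_1x^2H_x)^2+(\alpha_2y^2H_y)^2+x^2y^2(\beta_1H_x+\beta_2H_y)^2,$$
so that $\LL e^H=e^H\big(\LL H+\frac12\Gamma(H)\big)$. This formula also shows that the diffusion matrix is positive definite on $\Ro$. We write $s=x+y$ and regard functions of $s$ as functions on $\Rs$. For such functions,
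\begin{equation}\label{e3.1}
\LL H=H'(s)\LL s+\tfrac12H''(s)\Gamma(s),\qquad\Gamma(H)=H'(s)^2\Gamma(s).
\end{equation}
Let
$$V=s+\frac1s,\qquad\rho=\ln V.$$
Then $V\geq2$, the sublevel sets of $V$ are compact in $\Rs$, and $s\rho'(s)=\frac{s^2-1}{s^2+1}\in(-1,1)$.

\begin{lem}\label{lm3.1}
On $\Rs$ we have $\LL V\le C-cV$ and $|\LL\rho|\le C(1+s^2)$. Moreover, $\LL\rho\le-c(1+s^2)$ when $s$ lies outside a compact subinterval of $(0,\infty)$.
\end{lem}

\begin{proof}
We have $\LL s=a_1x+a_2y-b_1x^2-b_2y^2-(c_1+c_2)xy$ and $\Gamma(s)=\alpha_1^2x^4+\alpha_2^2y^4+(\beta_1+\beta_2)^2x^2y^2$. Hence
\begin{equation}\label{e3.2}
cs-Cs^2\le\LL s\le Cs-cs^2,\qquad cs^4\le\Gamma(s)\le Cs^4.
\end{equation}
By \eqref{e3.1}, $\LL V=(1-s^{-2})\LL s+s^{-3}\Gamma(s)$. This is at most $-c/s$ for small $s$ and at most $-cs^2$ for large $s$. So $\LL V\le-cV$ for $s$ outside a compact interval, which gives the first claim. The same formula gives $|\LL V|\le C(1+s)V$. The other two claims now follow from $\LL\rho=\LL V/V-\frac12\Gamma(\rho)$, because $\Gamma(\rho)=\rho'(s)^2\Gamma(s)$ lies in $[0,Cs^2]$ and is at least $cs^2$ for $s\geq2$.
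\end{proof}

\begin{lem}\label{lm3.2}
Solutions starting in $\Rs$ exist for all time, and $\Ro$ and the two open half-axes are invariant. If $U\geq0$ is $C^2$ and $\LL U\le C-cU$ on $\Ro$, then for $z_0\in\Ro$,
\begin{equation}\label{e3.3}
\sup_{t\geq0}\E U(Z_{z_0}(t))<\infty\quad\text{and}\quad\PP\Big\{\lim_{n\to\infty}U(Z_{z_0}(n))=\infty\Big\}=0.
\end{equation}
In particular, \eqref{e3.3} holds for $U=V$.
\end{lem}

\begin{proof}
Before explosion, each coordinate equals its initial value times a stochastic exponential, so it stays positive or stays zero. Since $\LL V\le C$, It\^o's formula shows that $V(Z_z)$ reaches a level $R$ before time $t$ with probability at most $(V(z)+Ct)/R$. Thus there is no explosion.

The process $e^{ct}\big(U(Z_{z_0}(t))-C/c\big)$ is a local supermartingale that is bounded below on bounded time intervals, so it is a supermartingale. This gives $\E U(Z_{z_0}(t))\le U(z_0)+C/c$. Fatou's lemma gives the second half of \eqref{e3.3}.
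\end{proof}

The following proposition is the heart of the proof. It makes no assumption on the sign of $\lambda_1$.

\begin{prop}\label{prop3.1}
Let $\sigma\in\{-1,1\}$ and $m>\sigma\lambda_1$. There are $\theta,\delta>0$, $\ell>1$, and a $C^2$ function $w\geq V^{2\theta}$ on $(0,\infty)$ such that $S(x,y)=y^{\sigma\theta}w(x+y)$ satisfies
\begin{equation}\label{e3.4}
\LL S\le\theta mS\quad\text{on }\Ro\setminus K,\qquad K=\{z\in\Rs:\ \ell^{-1}\le s\le\ell,\ y\geq\delta\}.
\end{equation}
\end{prop}

\begin{proof}
We first deal with small and large $s$. By \eqref{e2.2}, $|r|\le C(1+s^2)$. By Lemma \ref{lm3.1}, we can therefore fix $A\geq2$ so large that the continuous function
$$\Psi=m-\sigma r-A\LL\rho$$
on $\Rs$ satisfies $\Psi\geq1+s^2$ for $s$ outside a compact interval $I\subset(0,\infty)$.

Next we average $\Psi$ along the $x$-axis. Put $k(x)=\frac12\alpha_1^2x^4f_1^*(x)$. Differentiation gives $k'(x)=x(a_1-b_1x)f_1^*(x)$, so for any $C^2$ function $H$ of $s$,
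\begin{equation}\label{e3.5}
f_1^*(x)\,\LL H(x,0)=(kH')'(x).
\end{equation}
Since $|\rho'(x)|\le1/x$ and $k(x)/x\to0$ at $0$ and at $\infty$, it follows that $\int_0^\infty\LL\rho(x,0)f_1^*(x)dx=0$. Hence, by \eqref{e2.1},
$$\int_0^\infty\Psi(x,0)f_1^*(x)dx=m-\sigma\lambda_1>0.$$
These integrals converge absolutely because $\pi_1^*$ has a second moment. Choose $\ell$ so large that $I\subset(\ell^{-1},\ell)$ and the last integral remains positive when restricted to $J=[\ell^{-1},\ell]$.

On $J$, the function $\Psi(\cdot,0)$ has positive end values and a positive integral against $f_1^*$. So there is a continuous function $G>0$ on $J$ with the same end values and the same integral. Indeed, take a positive continuous function with these end values and a smaller integral, and add a suitable nonnegative bump. Define the corrector $h$ by
\begin{equation}\label{e3.6}
h'(x)=\frac1{k(x)}\int_{1/\ell}^x\big(\Psi(u,0)-G(u)\big)f_1^*(u)du\ \text{ for }x\in J,\qquad h'(x)=0\ \text{ for }x\notin J.
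\end{equation}
By the choice of $G$, both $h'$ and $h''$ vanish at the ends of $J$. Thus $h$ is a bounded $C^2$ function, and we fix its additive constant so that $h\geq0$. By \eqref{e3.5}, $\LL h(x,0)=\Psi(x,0)-G(x)$ on $J$.

Now let $\Phi=\sigma\ln y+A\rho(s)+h(s)$. Then
$$m-\LL\Phi=\Psi-\LL h.$$
The right-hand side is continuous on $\Rs$. It is at least $1+s^2$ when $s\notin J$, and it equals $G>0$ on the segment $J\times\{0\}$. Since $\{s\in J\}$ is compact, there are $\eps,\delta>0$ such that
$$\LL\Phi\le m-\eps(1+s^2)\quad\text{on }\Ro\setminus K.$$
Also, $\Gamma(\ln y)=\alpha_2^2y^2+\beta_2^2x^2$ and $|A\rho'+h'|\le C/s$, so \eqref{e3.2} gives $\Gamma(\Phi)\le Cs^2$. For small $\theta>0$, the function $S=e^{\theta\Phi}$ therefore satisfies
$$\LL S=\theta S\Big(\LL\Phi+\frac\theta2\Gamma(\Phi)\Big)\le\theta mS\quad\text{on }\Ro\setminus K.$$
It has the required form, with $w=V^{A\theta}e^{\theta h}\geq V^{2\theta}$.
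\end{proof}

\begin{prop}\label{prop3.2}
If $\lambda_1>0$, there are $\theta>0$ and a $C^2$ function $S_1$ on $\Ro$ such that
$$\LL S_1\le C-cS_1\quad\text{and}\quad S_1\geq(V\vee y^{-1})^\theta.$$
\end{prop}

\begin{proof}
Let $S_1$ be the function of Proposition \ref{prop3.1} with $\sigma=-1$ and $m=-\lambda_1/2$. It is $C^2$ in a neighborhood of the compact set $K$, so $\LL S_1-\theta mS_1$ is bounded on $K$. With \eqref{e3.4}, this proves the first inequality. The second follows from $S_1\geq(V^2/y)^\theta$, since $V\geq y$ and $V\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2.1}]
Let $S_1$ be given by Proposition \ref{prop3.2}, and let $S_2$ be its counterpart with the species interchanged. Then $U=S_1+S_2$ satisfies $\LL U\le C-cU$. On a sublevel set of $U$, the functions $V$, $x^{-1}$, and $y^{-1}$ are bounded, so this set is compact in $\Ro$. Proposition \ref{prop2.1}(iii) gives the existence and uniqueness of $\mu^*$, and assertion (i). Coexistence follows by choosing $M$ with $\mu^*([M^{-1},M]^2)\geq1-\eps$.

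By invariance and Proposition \ref{prop2.1}(ii), $\mu^*$ has a positive density. By uniqueness, it is ergodic. So Birkhoff's theorem gives $t^{-1}\int_0^tF(Z_z(u))du\to\int F\,d\mu^*$ almost surely, for Lebesgue-almost every $z$. Since $Z_{z_0}(1)$ has a density, the Markov property at time $1$ yields (ii).
\end{proof}

\section{Competitive Exclusion}\label{sec:com}
We now use Proposition \ref{prop3.1} along sample paths. Let $\sigma,m,\theta,\delta,S$ be as in that proposition, and let $z\in\Ro$. By It\^o's formula,
$$N(t)=S(Z_z(t))\exp\Big(-\int_0^t\frac{\LL S}S(Z_z(u))du\Big)$$
is a positive local martingale. Hence $N^*=\sup_{t\geq0}N(t)$ satisfies
\begin{equation}\label{e4.1}
\PP\{N^*\geq R\}\le S(z)/R\quad\forall R>0.
\end{equation}
In particular, $N^*<\infty$ almost surely. Since $w\geq1$,
\begin{equation}\label{e4.2}
Y_z(t)^{\sigma\theta}\le N^*\exp\Big(\int_0^t\frac{\LL S}S(Z_z(u))du\Big)\quad\forall t\geq0.
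\end{equation}
By \eqref{e3.4}, the integrand is at most $\theta m$ whenever $Y_z(u)<\delta$.

\begin{lem}\label{lm4.1}
For $z\in\Ro$, we have $t^{-1}\ln Y_z(t)\to\lambda_1$ almost surely on the event $\{Y_z(t)\to0\}$.
\end{lem}

\begin{proof}
On this event, $Y_z(u)<\delta$ for all large $u$, so \eqref{e4.2} gives $\limsup_{t\to\infty}\sigma t^{-1}\ln Y_z(t)\le m$. Let $m$ decrease to $\sigma\lambda_1$ along a sequence, once with $\sigma=1$ and once with $\sigma=-1$.
\end{proof}

\begin{prop}\label{prop4.1}
Let $\lambda_1<0$ and $z_0\in\Ro$. Then $Y_{z_0}(t)\to0$ with positive probability. Almost surely on the complementary event,
\begin{equation}\label{e4.3}
V(Z_{z_0}(n))\vee X_{z_0}(n)^{-1}\to\infty\quad\text{as }n\to\infty\text{ along the integers.}
\end{equation}
\end{prop}

\begin{proof}
Put $q(z)=\PP\{Y_z(t)\to0\}$, and take $\sigma=1$ and $m=\lambda_1/2$. Suppose that $N^*<\delta^\theta$. Then $y<\delta$, and \eqref{e4.2} gives $Y_z(t)^\theta\le N^*e^{\theta mt}<\delta^\theta$ up to and including the first time at which $Y_z$ reaches $\delta$. That time is therefore infinite, and $Y_z(t)\to0$. By \eqref{e4.1},
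\begin{equation}\label{e4.4}
q(z)\geq1-(y/\delta)^\theta w(x+y)\quad\forall z\in\Ro.
\end{equation}

Fix $R\geq3$ and let $D_R=\{z\in\Ro:V\le R,\ x\geq R^{-1}\}$. Since $w$ is bounded on $D_R$, \eqref{e4.4} gives an $\eta>0$ such that $q\geq\frac12$ on $D_R\cap\{y<\eta\}$. Let $O$ be a closed disc contained in this set. By the Markov property, $q(z)\geq\frac12P(1,z,O)$. By Proposition \ref{prop2.1}(ii), this lower bound is positive and continuous on $\Ro$. Thus $q>0$ everywhere, and $q$ is bounded away from $0$ on the compact set $D_R\cap\{y\geq\eta\}$. It follows that $\inf_{D_R}q>0$.

By the Markov property and L\'evy's zero-one law,
$$q(Z_{z_0}(n))=\PP\{Y_{z_0}(t)\to0\mid\F_n\}\to\1_{\{Y_{z_0}(t)\to0\}}\quad\text{a.s.}$$
So when $Y_{z_0}(t)\not\to0$, the sequence $Z_{z_0}(n)$ visits each $D_R$ only finitely often. This is \eqref{e4.3}.
\end{proof}

\begin{prop}\label{prop4.2}
Let $z_0\in\Ro$ and $\Omega_1=\{Y_{z_0}(t)\to0\}$. For each bounded continuous function $g$ on $[0,\infty)^2$,
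$$\lim_{t\to\infty}\E\big[g(Z_{z_0}(t))\1_{\Omega_1}\big]=\PP(\Omega_1)\int_0^\infty g(x,0)\pi_1^*(dx).$$
\end{prop}

\begin{proof}
We may assume that the integral is $0$ and that $|g|\le1$. Fix $\eps>0$. By Lemma \ref{lm3.1}, Proposition \ref{prop2.1}(iii) applies to the diffusion on the $x$-axis with $U=V$. So there is a $T>0$ such that $g_T(z)=\E g(Z_z(T))$ satisfies $|g_T|<\eps V$ on that axis. By Proposition \ref{prop2.1}(i), $g_T$ is continuous on $\Rs$. The set $\{|g_T|\geq\eps V\}$ is thus a closed subset of the compact set $\{V\le1/\eps\}$, and it misses the axis. Hence it lies in $\{y\geq\eta\}$ for some $\eta>0$. As $\PP\big(\Omega_1\cap\{Y_{z_0}(t)\geq\eta\}\big)\to0$, we obtain
\begin{equation}\label{e4.5}
\limsup_{t\to\infty}\E\big[|g_T(Z_{z_0}(t))|\1_{\Omega_1}\big]\le\eps\sup_{t\geq0}\E V(Z_{z_0}(t)).
\end{equation}
The Markov property gives
$$\E\Big[\big(g(Z_{z_0}(t+T))-g_T(Z_{z_0}(t))\big)\PP(\Omega_1\mid\F_t)\Big]=0.$$
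Since $\PP(\Omega_1\mid\F_t)\to\1_{\Omega_1}$ in $L^1$, the right-hand side of \eqref{e4.5} also bounds $\limsup_{t\to\infty}\big|\E[g(Z_{z_0}(t+T))\1_{\Omega_1}]\big|$. The supremum in \eqref{e4.5} is finite by \eqref{e3.3}, and $\eps$ is arbitrary.
\end{proof}

The two exclusion theorems now follow by ruling out \eqref{e4.3}.

\begin{proof}[Proof of Theorem \ref{thm2.2}]
By symmetry, assume $\lambda_1<0<\lambda_2$. Proposition \ref{prop3.2}, with the species interchanged, gives a function $S_2\geq(V\vee x^{-1})^\theta$ with $\LL S_2\le C-cS_2$. By \eqref{e3.3} for $U=S_2$, the event \eqref{e4.3} has probability $0$. Proposition \ref{prop4.1} then shows that $Y_{z_0}(t)\to0$ almost surely. Lemma \ref{lm4.1} gives the rate, and Proposition \ref{prop4.2} gives the limiting law.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2.3}]
Let $\Omega_1=\{Y_{z_0}(t)\to0\}$ and $\Omega_2=\{X_{z_0}(t)\to0\}$. Since $\lambda_1,\lambda_2<0$, Lemma \ref{lm4.1} shows that $q_{z_0}=\PP(\Omega_1)$ and $p_{z_0}=\PP(\Omega_2)$. Both are positive by Proposition \ref{prop4.1}.

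On $\Omega_1\cap\Omega_2$ we have $V(Z_{z_0}(n))\to\infty$. Outside $\Omega_1\cup\Omega_2$, Proposition \ref{prop4.1} shows that both $V\vee x^{-1}$ and $V\vee y^{-1}$ tend to infinity along $Z_{z_0}(n)$, almost surely. Because $x^{-1}\wedge y^{-1}\le2/s\le2V$, this again forces $V(Z_{z_0}(n))\to\infty$. By \eqref{e3.3} for $U=V$, both events are null. So $\Omega_1$ and $\Omega_2$ partition $\Omega$ up to null sets, and $p_{z_0}+q_{z_0}=1$. Adding the conclusions of Proposition \ref{prop4.2} for $\Omega_1$ and for $\Omega_2$ gives the limiting law.
\end{proof}

\section{Discussion}\label{sec:dis}
We have derived the classification of \eqref{e1.2} from the drift inequality \eqref{e3.4}. The threshold enters its proof at one point only: the positive average $m-\sigma\lambda_1$ allows $\Psi(\cdot,0)$ to be replaced by a positive function $G$. The argument also yields an exponential rate in Theorem \ref{thm2.1} and the lower bound \eqref{e4.4} on the probability of extinction.

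The method is short because the axes are one-dimensional, so that the equation for the corrector is solved by \eqref{e3.6}. With three or more species this formula is not available, and our argument does not replace the general theories of \cite{B,HN,FS,NN}. We have not treated the telegraph noise model or the variants of \eqref{e1.2} that are also discussed in \cite{NY}. As in \cite{NY}, the critical cases $\lambda_1=0$ and $\lambda_2=0$ are left aside. When $\lambda_1=0$, Lemma \ref{lm4.1} and Proposition \ref{prop4.2} remain valid, but Proposition \ref{prop3.1} no longer allows $m<0$.

\end{document}
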